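# A short proof of the incompressible limit for non-isentropic, non-resistive magnetohydrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Jiang, Ju and Li on the low Mach number limit of viscous, non-resistive, non-isentropic MHD with ill-prepared data in $\mathbb R^2$ and $\mathbb R^3$. The known proof rests on the local energy decay theorem of Métivier and Schochet, which is proved with operator-valued microlocal defect measures. We replace that theory by Duhamel's formula, Wiener's averaging argument and one weighted Pohozaev identity. In the uniform estimates, a single projected momentum equation controls the magnetic field, the entropy and the vorticity. We quote only local existence at fixed Mach number and textbook analysis. We also show that in three dimensions the decay hypothesis on the entropy can be dropped.

## 1. Introduction

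### The theorem

Let $d\in\{2,3\}$, $0<\varepsilon\le1$ and $D_t=\partial_t+u\cdot\nabla$. The system of [1] for the entropy $S$, pressure fluctuation $q$, velocity $u$ and magnetic field $B$ on $\mathbb R^d$ is

$$
\begin{aligned}
aD_tq+\varepsilon^{-1}\operatorname{div}u&=0,\\
rD_tu+\varepsilon^{-1}\nabla q&=\operatorname{div}\Psi+J(B),\\
D_tB&=B\cdot\nabla u-B\operatorname{div}u,\qquad \operatorname{div}B=0,\\
bD_tS&=\varepsilon^2\,\Psi:\nabla u .
\end{aligned}\tag{1}
$$

Here $a,r,b$ are given smooth positive functions of $(S,\varepsilon q)$, and

$$
\Psi=\mu(\nabla u+\nabla u^{\top})+\lambda(\operatorname{div}u)I,\qquad J(B)=(\operatorname{curl}B)\times B=B\cdot\nabla B-\tfrac12\nabla|B|^2 .
$$

The viscosities $\mu=\mu^\varepsilon>0$ and $\lambda=\lambda^\varepsilon$ satisfy $2\mu+d\lambda>0$ and converge as $\varepsilon\to0$, with $\mu^\varepsilon\to\bar\mu>0$. As is implicit in [1], we take $\mu^\varepsilon$, $1/\mu^\varepsilon$ and $\lambda^\varepsilon$ bounded; this is automatic for small $\varepsilon$. All constants may depend on these bounds, on $a,r,b$, and on $d,s,\underline S$ below.

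With $\bar r=r(\bar S,0)$, the limit system is

$$
\begin{gathered}
\bar r(\partial_tv+v\cdot\nabla v)+\nabla\pi=\bar\mu\Delta v+J(\bar B),\qquad \operatorname{div}v=\operatorname{div}\bar B=0,\\
\partial_t\bar B+v\cdot\nabla\bar B=\bar B\cdot\nabla v,\qquad \partial_t\bar S+v\cdot\nabla\bar S=0 .
\end{gathered}\tag{2}
$$

**Theorem 1.** Let $s>d/2+2$ be an integer and $\underline S\in\mathbb R$. Suppose that $\operatorname{div}B_0^\varepsilon=0$ and
$$\|(S_0^\varepsilon-\underline S,q_0^\varepsilon,u_0^\varepsilon,B_0^\varepsilon)\|_{H^s}\le M_0 .$$

**(a)** There are $T,N>0$, depending only on $M_0$, with the following property. For every $\varepsilon\in(0,1]$, system (1) with these data has a unique solution with $(S^\varepsilon-\underline S,q^\varepsilon,u^\varepsilon,B^\varepsilon)\in C([0,T];H^s)$, and its norm in this space is at most $N$.

**(b)** Suppose also that $(S_0^\varepsilon-\underline S,u_0^\varepsilon,B_0^\varepsilon)\rightharpoonup(S_0-\underline S,v_0,B_0)$ weakly in $H^s$, and that for some $N_0,\delta>0$,

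$$
|S_0(x)-\underline S|+|\nabla S_0(x)|\le N_0(1+|x|)^{-1-\delta}.\tag{3}
$$

Then $(S^\varepsilon-\underline S,q^\varepsilon,u^\varepsilon,B^\varepsilon)$ converges to $(\bar S-\underline S,0,v,\bar B)$ weak-$*$ in $L^\infty(0,T;H^s)$ and strongly in $L^2(0,T;H^{s'}_{\rm loc})$ for all $s'<s$. The limit is the unique solution of (2) with $(\bar S-\underline S,v,\bar B)\in C([0,T];H^s)$ and data $(S_0,w_0,B_0)$, where $w_0\in H^s$ is determined by

$$
\operatorname{div}w_0=0,\qquad \operatorname{curl}\big(r(S_0,0)w_0\big)=\operatorname{curl}\big(r(S_0,0)v_0\big).\tag{4}
$$

The pressure can be chosen with $\pi\in C([0,T]\times\mathbb R^d)$, and $\nabla\pi\in C([0,T];H^{s-1})$.

This contains Theorem 1.1 of [1]. There the $H^s$ bound is written for $S_0^\varepsilon$ itself, which is the case $\underline S=0$; a nonzero $\underline S$ must be subtracted for the bound to be compatible with the decay hypothesis. Convergence of the data is implicit in that statement, and it always holds along a subsequence. The decay hypothesis of [1] is
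$$|S^\varepsilon_0-\underline S|\le N_0|x|^{-1-\delta},\qquad|\nabla S_0^\varepsilon|\le N_0|x|^{-2-\delta}.$$
It implies (3), with a different constant, because weak convergence in $H^s$ implies convergence in $C^1_{\rm loc}$.

### Earlier work

Métivier and Schochet [3] proved the corresponding theorem for the Euler equations, and Alazard [4] treated the full Navier–Stokes equations. Theorem 1 is due to Jiang, Ju and Li [1], who also treated ideal MHD by the same scheme [2]. I know of no other proof. It has two parts.

The uniform bound in [1] combines the acoustic energy of [3] with estimates for $\operatorname{curl}(r(S,0)u)$ and $\operatorname{curl}B$. These are coupled through a uniform bound for $u$ in $L^2(0,T;H^{s+1})$. That route is delicate: in the arXiv version, the term $I_6$ in the proof of Lemma 3.6 contains $s+1$ derivatives of $r(S,0)$, although $S$ is controlled only in $H^s$.

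For the convergence, [1] quotes the local energy decay theorem of [3]. Its proof uses a wave-packet transform and defect measures with values in trace-class operators, a method still used in recent work such as [5]. It also needs the absence of embedded eigenvalues. That fact goes back to Kato [7] and is usually proved in three stages: rapid decay, compact support and unique continuation (see the introduction of [9]).

### What is new

1. **The uniform estimate is a chain of four steps, each using only earlier ones** (§3). No uniform bound for $u$ in $L^2H^{s+1}$ is needed. The projected momentum equation shows that the solenoidal part of $u$ is a time derivative, up to a smoother error. One corrector then handles both $B$ and $S$, and the vorticity obeys a scalar differential inequality at each frequency.
2. **Absence of eigenvalues follows from one pointwise identity** (§4). There is no decay bootstrap and no unique continuation theorem.
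3. **Local energy decay needs no microlocal analysis** (§5). We freeze the coefficients on time intervals of length $O(\varepsilon)$ and average.
4. **The hypotheses are weaker.** Condition (3) concerns only the limiting entropy and asks for less decay of its gradient. For $d=3$ it can be omitted (§8). Only this last extension uses the theorem of Koch and Tataru [9].

Several ideas are borrowed. The acoustic energy in Step 2 of §3 is that of [3], written for two scalars, and the use of a density-weighted vorticity also comes from [3]. The corrector is in the spirit of Hoff's effective viscous flux [10]. The dyadic heat estimate is a standard device [11]. Wiener's argument underlies the RAGE theorem, which has been applied to time-independent acoustic operators, for example in [6]. Bounded radial Carleman weights appear in Datchev [8].

## 2. Standard tools

Write $\|\cdot\|_k$ for the $H^k$ norm, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and pairing, and $L^pH^k$ for $L^p(0,T;H^k)$. Let $\mathbb P$ be the orthogonal projection onto the space $L^2_{\rm sol}$ of divergence-free fields. In both dimensions we set
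$$(\operatorname{curl}u)_{ij}=\partial_iu_j-\partial_ju_i,\qquad (Z\wedge u)_{ij}=Z_iu_j-Z_ju_i .$$
Note that $s\ge4$ and $s-2>d/2$. The first three facts below are textbook material; see for example [11].

**(T1) Products.** Let $n>d/2$ be an integer. The algebra $\mathbb R+H^n$ is stable under smooth functions, and its elements are bounded multipliers on $H^k$ for $|k|\le n$. Also $\|\partial^\beta f\,\partial^\gamma g\|\lesssim\|f\|_n\|g\|_n$ when $|\beta|+|\gamma|\le n$.

**(T2) Energy identity.** Let $u$ be bounded and uniformly Lipschitz in $x$, and let $e$ be bounded and Lipschitz in $(t,x)$. Suppose that either $f\in L^\infty L^2$ and $D_tf\in L^2L^2$, or $f\in L^2H^1$ and $D_tf\in L^2H^{-1}$. Then, by mollification, $f\in C([0,T];L^2)$ and
$$
\frac d{dt}\int e|f|^2=2\langle D_tf,ef\rangle+\int\big(\partial_te+\operatorname{div}(eu)\big)|f|^2 .
$$

**(T3) Dyadic blocks.** The Littlewood–Paley operators $\Pi_j$, $j\ge0$, localize to frequencies $|\xi|\simeq2^j$ and satisfy
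$$
\|f\|^2\simeq\|f\|_{-1}^2+\sum_{j\ge0}\|\Pi_jf\|^2,\qquad \|[\Pi_j,c]f\|\lesssim2^{-j}\|\nabla c\|_{L^\infty}\|f\| .
$$

**(T4) Local existence at fixed $\varepsilon$** [12, 13]. System (1) is of symmetric hyperbolic–parabolic type: $(S,q,B)$ solve transport equations with sources depending on $\nabla u$, and $u$ solves a strongly parabolic system. For $H^s$ data there is a solution in $C([0,T];H^s)$ with $u\in L^2H^{s+1}$, where $T>0$ depends only on $\varepsilon$ and the norm of the data. It is unique in $C([0,T];H^s)$, by the $L^2$ estimate for a difference. The constraint on $B$ persists because $\partial_t\operatorname{div}B+\operatorname{div}(u\operatorname{div}B)=0$.

## 3. Uniform estimates

We drop the superscript $\varepsilon$.

**Proposition 2.** There is $K_*\ge M_0$, depending only on $M_0$, with the following property. For every $N$ there is $T(N)\in(0,1]$, independent of $\varepsilon$, such that any solution as in (T4) on $[0,T]$, with $T\le T(N)$ and
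$$\sup_{[0,T]}\|(S-\underline S,q,u,B)\|_s\le N,$$
satisfies the same bound with $K_*$ in place of $N$.

This gives Theorem 1(a). Take $N=2K_*$. By continuity the norm cannot reach $N$ before time $T(N)$, so (T4) continues the solution up to that time.

*Proof.* The letter $K$ denotes constants that depend only on $M_0$, and $C$ denotes constants that may also depend on $N$. Neither depends on $\varepsilon$ or on $T\le 1$. We write $f=O_k$ if $\|f(t)\|_k\le C$ on $[0,T]$. We choose $T(N)$ so that $C\sqrt{T(N)}\le1$ for each of the finitely many constants $C$ below. Thus **a bound $K+C\sqrt T$ is a bound $K$.**

### Step 1. Slowly varying quantities

By (1), $\partial_t(S,B,\varepsilon q)=O_{s-1}$ and $\partial_t(\varepsilon u)=O_{s-2}$. In particular $\partial_t(a,r,b)=O_{s-1}$. Put $m=\mathbb P(ru)$. Applying $\mathbb P$ to the momentum equation removes the singular term:

$$
\partial_tm=\mathbb P\big(\mu\Delta u+u\,\partial_tr-ru\cdot\nabla u+J(B)\big)=\mu\Delta\mathbb Pu+O_{s-1}.\tag{5}
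$$

Hence $\Sigma=(S-\underline S,B,\varepsilon q,\varepsilon u,m)$ satisfies $\Sigma=O_s$ and $\partial_t\Sigma=O_{s-2}$. Interpolation gives $\|\Sigma(t)-\Sigma(0)\|_{s-1}\le C\sqrt T$, so

$$
\|(S-\underline S,B,\varepsilon q,\varepsilon u,m)\|_{s-1}\le K.\tag{6}
$$

In particular $a,r,b$ and their reciprocals are bounded by $K$ in $\mathbb R+H^{s-1}$.

The singular terms cancel in $\frac d{dt}\int(aq^2+r|u|^2)$, and the remaining terms are at most $C$. Therefore $\|(q,u)\|\le K$.

### Step 2. Pressure and divergence

Let $\theta=a^{-1}\operatorname{div}u$ and $\nu=2\mu+\lambda\ge\mu$. Define
$$
(e_k,\mathcal D_k)=\begin{cases}(r,\ r^{-1}\nabla)&k\text{ odd},\\ (a,\ a^{-1}\operatorname{div})&k\text{ even},\end{cases}
\qquad P_0=1,\quad P_k=\mathcal D_k\cdots\mathcal D_1 .
$$
These operators control the Sobolev norms of a scalar function:

$$
\|f\|_k\le K\sum_{j=0}^k\|P_jf\|,\qquad0\le k\le s.\tag{7}
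$$

This is clear for $k\le1$. For $k\ge2$, the identity $\Delta f=arP_2f+\nabla\log r\cdot\nabla f$ and (6) give $\|f\|_k\le K(\|P_2f\|_{k-2}+\|f\|_{k-1})$. Since $P_jP_2=P_{j+2}$, (7) follows by induction.

Divide the momentum equation by $r$ and apply $a^{-1}\operatorname{div}$. As $\operatorname{div}\operatorname{div}\Psi=\nu\Delta(a\theta)=\nu a\Delta\theta+O_{s-2}$, we obtain
$$
D_tq+\varepsilon^{-1}\theta=0,\qquad D_t\theta+\varepsilon^{-1}P_2q=\nu r^{-1}\Delta\theta+O_{s-2}.
$$
The magnetic force is part of the remainder. For $c=1/a$ or $c=1/r$,
$$
\begin{aligned}
[D_t,c\partial_i]&=(D_tc)\partial_i-c\,\partial_iu\cdot\nabla,\\
[r^{-1}\Delta,c\partial_i]&=r^{-1}\big((\Delta c)+2\nabla c\cdot\nabla\big)\partial_i-c(\partial_ir^{-1})\Delta .
\end{aligned}
$$
The coefficients are $O_{s-1}$ in the first line and $O_{s-2}$ in the second. By (T1), for $1\le n\le s$ these commutators map $O_n$ to $O_{n-1}$ and $O_{n-2}$ respectively.

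Now apply $\mathcal D_1,\mathcal D_2,\dots$ in turn to the two equations. For $1\le k\le s$, the functions $X=P_kq$ and $Y=P_{k-1}\theta$ are $O_{s-k}$, and by induction on $k$,
$$
D_tX+\varepsilon^{-1}\mathcal D_kY=O_{s-k},\qquad
D_tY+\varepsilon^{-1}\mathcal D_{k+1}X=\nu r^{-1}\Delta Y+O_{s-k-1}.
$$
Pair these equations with $e_kX$ and $e_{k+1}Y$, which (T2) and (T4) allow. The singular terms cancel, because one of $e_k\mathcal D_k$ and $e_{k+1}\mathcal D_{k+1}$ is $\nabla$ and the other is $\operatorname{div}$. The remainders are at worst $O_0$ and $O_{-1}$, so
$$
\frac d{dt}\int\big(e_k|X|^2+e_{k+1}|Y|^2\big)+K^{-1}\|\nabla Y\|^2\le C(1+\|\nabla Y\|).
$$
Young's inequality and integration give $\|X\|^2+\|Y\|^2+\int_0^T\|\nabla Y\|^2dt\le K$. Since $\|P_k\theta\|\le K\|\nabla Y\|$, (7) yields

$$
\|q\|_s+\|\operatorname{div}u\|_{s-1}\le K,\qquad\int_0^T\|\operatorname{div}u\|_s^2\,dt\le C.\tag{8}
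$$

### Step 3. Entropy and magnetic field

Let $w=\mu^{-1}(1-\Delta)^{-1}m$. Then $w=O_{s+2}$, and $\|w\|_{s+1}\le K$ by (6). Equation (5) gives $\partial_tw=-\mathbb Pu+O_{s+1}$. Since $\|\nabla(1-\mathbb P)u\|_s=\|\operatorname{div}u\|_s$,

$$
\|\nabla(u+\partial_tw)\|_s\le\|\operatorname{div}u\|_s+C.\tag{9}
$$

Let $|\alpha|=s$, and apply $\partial^\alpha$ to the equations for $S$ and $B$. By (T1), every Leibniz term on the right is $O_0$ unless it contains $s+1$ derivatives of $u$. With $(\nabla u)_{ij}=\partial_ju_i$, this gives
$$
D_t\partial^\alpha(S,B)=G\,\nabla\partial^\alpha u+O_0,\qquad
G\,\Xi:=\big(2\varepsilon^2b^{-1}\Psi:\Xi,\ \ \Xi B-B\operatorname{tr}\Xi\big).
$$
The coefficients of the linear map $G$ are built from $B$, $b^{-1}$ and $\varepsilon\nabla u$. So Step 1 gives $\|G\|_{L^\infty}\le K$ and $D_tG=O_{s-3}$; in particular $D_tG=O_1$.

The corrected unknown $W=\partial^\alpha(S,B)+G\,\nabla\partial^\alpha w$ is $O_0$ and satisfies
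$$
D_tW=G\,\nabla\partial^\alpha(u+\partial_tw)+(D_tG)\nabla\partial^\alpha w+G\,(u\cdot\nabla)\nabla\partial^\alpha w+O_0 .
$$
We have $\nabla\partial^\alpha w=O_1$ and $H^1\subset L^4$, so the second and third terms on the right are $O_0$. By (9) and (T2),
$$\frac d{dt}\|W\|^2\le C(1+\|\operatorname{div}u\|_s).$$
By (8), $\|W\|^2\le K+C\sqrt T$. The corrector satisfies $\|G\,\nabla\partial^\alpha w\|\le K\|w\|_{s+1}\le K$. Together with (6), this proves

$$
\|(S-\underline S,B)\|_s\le K.\tag{10}
$$

### Step 4. Vorticity

Let $\omega=\operatorname{curl}m=\operatorname{curl}(ru)$ and $Z=\nabla\log r$, so that
$$\operatorname{curl}u=r^{-1}\omega-Z\wedge u .$$
By (8) and (10), $\|Z\|_{s-1}\le K$. By Step 1, $\partial_tZ=O_{s-2}$. Estimating $\nabla u$ by the divergence and the curl, we get

$$
\|u\|_k\le K\big(1+\|\omega\|_{k-1}+\|u\|_{k-1}\big),\qquad1\le k\le s.\tag{11}
$$

Since $\|\omega\|_{s-2}\le K$ by (6), induction gives $\|u\|_{s-1}\le K$, and hence $\|u\|_{L^\infty}\le K$. It remains to bound $\partial^\alpha\omega$ for $|\alpha|=s-1$.

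By (5) and (T1),
$$
\partial_t\partial^\alpha\omega=\mu\Delta\partial^\alpha\operatorname{curl}u+O_{-1},\qquad
\partial^\alpha\operatorname{curl}u=r^{-1}\partial^\alpha\omega-\partial^\alpha Z\wedge u+O_1 .
$$
Put $\omega_j=\Pi_j\partial^\alpha\omega$ and $Z_j=\Pi_j\partial^\alpha Z$. By (T3), with constants independent of $j$,
$$
\partial_t\omega_j=\mu\Delta\big(r^{-1}\omega_j-Z_j\wedge u+R_j\big)+F_j,\qquad\|R_j\|\le C2^{-j},\quad\|F_j\|\le C2^j .
$$
The functions $y=\|\omega_j\|$ and $z=\|Z_j\|$ are Lipschitz in $t$, with $y\le C$ and $|z'|\le C2^j$. Pair the equation with $\omega_j$ and move $\Delta$ onto $\omega_j$. Frequency localization gives
$$\|\Delta\omega_j\|\le K4^jy,\qquad\langle r^{-1}\omega_j,\Delta\omega_j\rangle\le-K^{-1}4^jy^2+K2^jy^2 .$$
So there are $c_1,K_1>0$, depending only on $M_0$, such that almost everywhere
$$y'\le-c_14^j(y-K_1z)+C2^j .$$
(On the set where $y=0$ we have $y'=0$ almost everywhere, so the inequality holds there too.) Using the bound on $z'$,
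$$
(y-K_1z)'+c_14^j(y-K_1z)\le C2^j .
$$
Integration gives
$$
\|\omega_j(t)\|\le\|\omega_j(0)\|+K_1\|Z_j(t)\|+C\min(2^jT,2^{-j}).
$$
The last term has $\ell^2$ norm at most $C\sqrt T$. Summing squares and using (T3),
$$\|\partial^\alpha\omega\|\le K\big(1+\|Z\|_{s-1}\big)+C\sqrt T\le K.$$
Now (11) gives $\|u\|_s\le K$. With (8) and (10), this proves the proposition. ∎

## 4. Absence of eigenvalues

**Lemma 3.** Let $\kappa,\delta>0$. If a real function $\phi\in H^2(\mathbb R^d)$ satisfies
$$|\Delta\phi+\kappa^2\phi|\le C_0(1+|x|)^{-1-\delta}\big(|\phi|+|\nabla\phi|\big),$$
then $\phi=0$.

*Proof.* We may assume $\delta\le1$. Write $\rho=|x|$, and let a prime denote $d/d\rho$. For a large parameter $\tau$, set
$$
h(\rho)=\min\big\{\tau(1+\rho)^{-1/4},\ \tau^{7+8\delta}(1+\rho)^{-1-\delta}\big\}.
$$
The two branches meet at $1+\rho=\tau^8$, where $h=1/\tau$. The function $h$ is Lipschitz and integrable on $(0,\infty)$, and
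$$h\ge\tau(1+\rho)^{-1-\delta},\qquad|h'|\le\frac{2h}{1+\rho}.$$
So $\varphi(x)=\int_0^{|x|}h$ is bounded, and $\psi=e^\varphi\phi$ belongs to $H^1(\mathbb R^d)\cap H^2_{\rm loc}(\mathbb R^d\setminus\{0\})$.

Put $g=\kappa^2+h^2$ and $M\psi=x\cdot\nabla\psi+\frac{d-1}2\psi$. Expanding $e^\varphi\Delta(e^{-\varphi}\psi)$ gives
$$
\Delta\psi+g\psi=\frac{2h}\rho M\psi+F,\qquad F:=e^\varphi(\Delta+\kappa^2)\phi+h'\psi .
$$
With $X=2(M\psi)\nabla\psi+x\,(g\psi^2-|\nabla\psi|^2)$, direct differentiation gives the Pohozaev identity
$$
|\nabla\psi|^2+(\rho g)'\psi^2=\operatorname{div}X-2(\Delta\psi+g\psi)M\psi .
$$
Substitute the equation and complete the square:

$$
\begin{aligned}
|\nabla\psi|^2+\big(\kappa^2+(\rho h^2)'\big)\psi^2&=\operatorname{div}X-\frac{4h}\rho(M\psi)^2-2F\,M\psi\\
&\le\operatorname{div}X+\frac{\rho F^2}{4h}.
\end{aligned}\tag{12}
$$

We have $e^\varphi|\nabla\phi|\le|\nabla\psi|+h|\psi|$. The hypothesis and the two bounds on $h$ therefore give, with $C_1$ independent of $\tau$,
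$$
\frac{\rho F^2}{4h}\le\frac{C_1}\tau\big(|\nabla\psi|^2+\psi^2\big)+\frac{C_1h}{1+\rho}\,\psi^2 .
$$
Take $\tau\ge2C_1$ and consider the two branches of $h$.

- Where $1+\rho<\tau^8$, we have $(\rho h^2)'\ge h^2/2\ge C_1h/(1+\rho)$.
- Where $1+\rho>\tau^8$, we have $h\le1/\tau$ and $|(\rho h^2)'|\le5h^2\le5/\tau$.

In both regions (12) implies

$$
|\nabla\psi|^2+\kappa^2\psi^2\le\operatorname{div}X+\frac{2C_1+5}\tau\big(|\nabla\psi|^2+\psi^2\big).\tag{13}
$$

To integrate this, note that $|X|/\rho\in L^1(\mathbb R^d)$. At infinity this follows from $\psi\in H^1$. Near the origin it follows from $\psi\in L^\infty$, $\nabla\psi\in L^4$ and $1/\rho\in L^{4/3}_{\rm loc}$.

Let $\chi\in C_c^\infty$ be radial, nonincreasing and equal to $1$ near $0$. Multiply (13) by $\chi_n(x)=\chi(x/n)-\chi(nx)$ and integrate. The functions $\rho|\nabla\chi_n|$ are uniformly bounded and tend to $0$ pointwise, so the divergence term vanishes as $n\to\infty$. For large $\tau$ the remaining inequality forces $\psi=0$. ∎

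For $U=(q,u)$ let $LU=(\operatorname{div}u,\nabla q)$. By the Fourier transform, $L$ is skew-adjoint on $L^2$ with domain $\{U\in L^2:LU\in L^2\}$. Let $E=\operatorname{diag}(a,rI)$, where $a(x)$ and $r(x)$ lie between positive constants. Then $E^{-1}L$ is skew-adjoint for the inner product $\langle E\,\cdot,\cdot\rangle$. For spectral theory we complexify.

**Corollary 4.** Suppose that, for some positive constants $\underline a,\underline r,\delta$,
$$|a-\underline a|+|r-\underline r|+|\nabla r|\le C(1+|x|)^{-1-\delta}.$$
Then $E^{-1}L$ has no nonzero eigenvalue.

*Proof.* An eigenvector $(\phi,z)$ with eigenvalue $i\xi$, $\xi\in\mathbb R\setminus\{0\}$, satisfies $\operatorname{div}z=i\xi a\phi$ and $\nabla\phi=i\xi rz$. Hence $\phi\in H^1$ and

$$
\Delta\phi+\xi^2ar\,\phi=\nabla\log r\cdot\nabla\phi,\tag{14}
$$

so $\phi\in H^2$. Lemma 3, with $\kappa^2=\xi^2\underline a\,\underline r$, applies to the real and imaginary parts of $\phi$. Thus $\phi=0$, and then $z=0$. ∎

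## 5. Local energy decay

**Proposition 5.** Let $\varepsilon\to0$ along a sequence. Let $E^\varepsilon=\operatorname{diag}(a^\varepsilon,r^\varepsilon I)$, where $a^\varepsilon$ and $r^\varepsilon$ lie between fixed positive constants. Assume that:

- $E^\varepsilon$ converges locally uniformly on $[0,T]\times\mathbb R^d$ to a continuous $\bar E$;
- for each $t$, the operator $\bar E(t)^{-1}L$ has no nonzero eigenvalue;
- $U^\varepsilon$ is bounded in $C([0,T];H^1)$, and $\varepsilon\partial_tU^\varepsilon+(E^\varepsilon)^{-1}LU^\varepsilon\to0$ in $L^\infty L^2$.

Then $\langle U^\varepsilon,L\Phi\rangle\to0$ strongly in $L^2(0,T)$ for every $\Phi\in H^1$.

*Proof.* Let $g_\varepsilon(t)=|\langle U^\varepsilon(t),L\Phi\rangle|^2$, extended by zero for $t>T$. These functions are uniformly bounded. For $\ell>0$ put
$$
\Gamma_\ell(t)=\limsup_{\varepsilon\to0}\frac1\ell\int_0^\ell g_\varepsilon(t+\varepsilon\sigma)\,d\sigma .
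$$
A time shift by at most $\varepsilon\ell$ changes $\int_0^Tg_\varepsilon$ by $O(\varepsilon\ell)$. So Fatou's lemma gives
$$\limsup_{\varepsilon\to0}\int_0^Tg_\varepsilon\,dt\le\int_0^T\Gamma_\ell\,dt .$$
By dominated convergence, it suffices to show that $\Gamma_\ell(t)\to0$ as $\ell\to\infty$ for each fixed $t<T$.

*Freezing the coefficients.* Put
$$A=\bar E(t)^{-1}L,\qquad(U,V)=\langle\bar E(t)U,V\rangle,\qquad\psi_\sigma=e^{\sigma A}A\Phi .$$
For $0\le\sigma\le\ell$ and small $\varepsilon$, the function $V^\varepsilon(\sigma)=U^\varepsilon(t+\varepsilon\sigma)$ satisfies
$$
\partial_\sigma V^\varepsilon+AV^\varepsilon=\big(\bar E(t)^{-1}-E^\varepsilon(t+\varepsilon\sigma)^{-1}\big)LV^\varepsilon+o(1).
$$
The right side is bounded in $L^2$ and tends to zero in $L^2_{\rm loc}$, hence weakly in $L^2$. Duhamel's formula and dominated convergence give, for each $\sigma$,
$$
\langle V^\varepsilon(\sigma),L\Phi\rangle=(V^\varepsilon(\sigma),\psi_0)=(U^\varepsilon(t),\psi_\sigma)+o(1).
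$$
Define the operator $Q_\ell=\frac1\ell\int_0^\ell(\,\cdot\,,\psi_\sigma)\psi_\sigma\,d\sigma$. Then
$$\Gamma_\ell(t)=\limsup_{\varepsilon\to0}\big(Q_\ell U^\varepsilon(t),U^\varepsilon(t)\big)\le C\|Q_\ell\|_{\rm op}.$$

*Wiener's argument.* By the spectral theorem, $(\psi_\sigma,\psi_{\sigma'})=\int e^{i(\sigma-\sigma')\xi}\,d\mathfrak m(\xi)$ for a finite positive measure $\mathfrak m$. This measure has no atoms, because $A$ has no nonzero eigenvalue and $\psi_0=A\Phi$ is orthogonal to $\ker A$. Bounding the operator norm by the Hilbert–Schmidt norm,
$$
\|Q_\ell\|_{\rm op}^2\le\frac1{\ell^2}\int_0^\ell\!\!\int_0^\ell|(\psi_\sigma,\psi_{\sigma'})|^2\,d\sigma\,d\sigma'
=\iint\Big|\frac1\ell\int_0^\ell e^{i\sigma(\xi-\xi')}d\sigma\Big|^2d\mathfrak m(\xi)\,d\mathfrak m(\xi').
$$
As $\ell\to\infty$, the right side tends to $(\mathfrak m\otimes\mathfrak m)\{\xi=\xi'\}=0$. ∎

## 6. The limit system

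Testing the momentum equation in (2) against divergence-free fields gives its weak form

$$
\partial_t\mathbb P(\bar rv)=\mathbb P\big(\bar\mu\Delta v+v\,\partial_t\bar r-\bar rv\cdot\nabla v+J(\bar B)\big).\tag{15}
$$

Note that $v\mapsto\mathbb P(\bar r(t)v)$ is coercive, and hence invertible, on $L^2_{\rm sol}$.

**Lemma 6.** Let $(\bar S-\underline S,v,\bar B)\in L^\infty H^s$ solve (2), with the momentum equation in the form (15). Then it belongs to $C([0,T];H^s)$ and is determined by its initial value. It satisfies (2) with $\pi\in C([0,T]\times\mathbb R^d)$ and $\nabla\pi\in C([0,T];H^{s-1})$.

*Proof.* **Pressure.** The transport equation gives $\partial_t\bar r\in L^\infty H^{s-1}$. So the operator $\mathbb P\bar r(t)$ on $L^2_{\rm sol}$ and its inverse are Lipschitz in $t$. By (15), $v$ is then Lipschitz in $t$ with values in $L^2$, and it is bounded in $H^s$ at every time. Thus (15) says that, for some gradient $\nabla\pi\in L^\infty L^2$,
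$$
\partial_tv+\bar r^{-1}\nabla\pi=F:=\bar r^{-1}\big(\bar\mu\Delta v+J(\bar B)\big)-v\cdot\nabla v .
$$
Since $\operatorname{div}\Delta v=0$, both $F$ and $\operatorname{div}F$ belong to $L^\infty H^{s-2}$. Taking the divergence gives

$$
\operatorname{div}(\bar r^{-1}\nabla\pi)=\operatorname{div}F,\qquad\text{that is,}\qquad\Delta\pi=\bar r\operatorname{div}F+\nabla\log\bar r\cdot\nabla\pi .\tag{16}
$$

The second form raises the regularity of $\nabla\pi$ one derivative at a time, up to $L^\infty H^{s-1}$.

**Continuity.** We now have $\partial_tv-\bar\mu\bar r^{-1}\Delta v\in L^\infty H^{s-1}$. For $|\alpha|\le s-1$, the function $f=\partial^\alpha v$ is bounded in $H^1$, and by (T1),
$$\partial_tf-\bar\mu\operatorname{div}(\bar r^{-1}\nabla f)\in L^\infty L^2 .$$
The spatial difference quotients of $f$ are bounded in $L^2$ and satisfy the same equation with right sides bounded in $L^\infty H^{-1}$. The energy identity bounds them in $L^2H^1$.

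Hence $v\in L^2H^{s+1}$ and $\partial_tv\in L^2H^{s-1}$. It follows that $(\partial_t+v\cdot\nabla)\partial^\alpha(\bar S,\bar B)\in L^2L^2$ for $|\alpha|\le s$. By (T2), $(\bar S-\underline S,v,\bar B)\in C([0,T];H^s)$.

Consequently $F$ and $\operatorname{div}F$ are continuous in $H^{s-2}$. The first form of (16) is a coercive problem on the space of $L^2$ gradients, so $\nabla\pi$ is continuous in $L^2$. The second form then gives continuity in $H^{s-1}$. The normalization $\pi(t,0)=0$ makes $\pi$ continuous.

**Uniqueness.** Take two solutions, indexed by $1$ and $2$. Mark their differences with a tilde, and put $D=\partial_t+v_1\cdot\nabla$ and $p=\pi+|B|^2/2$. Then
$$
\begin{aligned}
D\tilde S&=-\tilde v\cdot\nabla S_2,\\
D\tilde B-B_1\cdot\nabla\tilde v&=\tilde B\cdot\nabla v_2-\tilde v\cdot\nabla B_2,\\
r_1D\tilde v-B_1\cdot\nabla\tilde B-\bar\mu\Delta\tilde v+\nabla\tilde p&=\tilde B\cdot\nabla B_2-r_1\tilde v\cdot\nabla v_2-\tilde r\,(\partial_tv_2+v_2\cdot\nabla v_2).
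\end{aligned}
$$
Since $\partial_tv_2\in L^\infty H^{s-2}$ is bounded, the right sides are pointwise at most $C|(\tilde S,\tilde B,\tilde v)|$. Pair the equations with $\tilde S,\tilde B,\tilde v$. The pressure drops out, the two terms containing $B_1\cdot\nabla$ cancel, and the viscous term has the good sign. Gronwall's lemma, applied to $\int(\tilde S^2+|\tilde B|^2+r_1|\tilde v|^2)$, gives uniqueness. ∎

## 7. Proof of Theorem 1(b)

By the uniqueness in Lemma 6, it suffices to show that every sequence $\varepsilon\to0$ has a subsequence that converges as claimed.

**The slow variables.** By part (a) and Step 1 of §3, $(S^\varepsilon-\underline S,B^\varepsilon,m^\varepsilon)$ is bounded in $H^s$ and uniformly Lipschitz in time with values in $L^2$. By the Arzelà–Ascoli and Rellich theorems, a subsequence converges to some $(\bar S-\underline S,\bar B,\bar m)$ in $C([0,T];H^{s'}_{\rm loc})$ for all $s'<s$. We may also assume that $u^\varepsilon\rightharpoonup v$ weak-$*$ in $L^\infty H^s$.

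This is enough to pass to the limit in the entropy equation, so $\partial_t\bar S+v\cdot\nabla\bar S=0$. The flow of $v$ is bi-Lipschitz and moves points a bounded distance. Hence $\bar S(t)$ satisfies (3) for every $t$, with a larger constant.

The coefficients $E^\varepsilon=\operatorname{diag}(a,rI)(S^\varepsilon,\varepsilon q^\varepsilon)$ converge locally uniformly to $\bar E=\operatorname{diag}(a,rI)(\bar S,0)$. By Corollary 4, $\bar E(t)^{-1}L$ has no nonzero eigenvalue.

**The fast variables.** Let $U^\varepsilon=(q^\varepsilon,u^\varepsilon)$. By (1), $\varepsilon\partial_tU^\varepsilon+(E^\varepsilon)^{-1}LU^\varepsilon=O(\varepsilon)$ in $L^\infty L^2$, so Proposition 5 applies. Take a countable dense set of $\Phi\in H^1$ and a diagonal subsequence. Then, for almost every $t$,
$$\langle U^\varepsilon(t),L\Phi\rangle\to0\qquad\text{for all }\Phi\in H^1 .$$
Fix such a $t$. Any weak limit point $(q_*,u_*)$ of $U^\varepsilon(t)$ in $H^s$ satisfies
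$$\nabla q_*=0,\qquad\operatorname{div}u_*=0,\qquad\mathbb P(\bar r(t)u_*)=\bar m(t).$$
These equations force $q_*=0$ and determine $u_*$. So $U^\varepsilon(t)$ converges weakly in $H^s$, and therefore strongly in $H^{s'}_{\rm loc}$. By dominated convergence,
$$(q^\varepsilon,u^\varepsilon)\to(0,v)\quad\text{in }L^2(0,T;H^{s'}_{\rm loc}),\qquad \operatorname{div}v=0,\qquad\mathbb P(\bar rv)=\bar m .$$
Weak-$*$ convergence of all the unknowns in $L^\infty H^s$ follows from the uniform bound.

**The equations and the data.** Strong convergence lets us pass to the limit in the equations for $B^\varepsilon$. In (5), $\partial_tr^\varepsilon$ is bounded in $L^\infty((0,T)\times\mathbb R^d)$ and converges weak-$*$ to $\partial_t\bar r$. So the expression inside $\mathbb P$ converges weakly in $L^2L^2$, and we obtain (15).

Lemma 6 now gives (2) and the stated regularity. Clearly $\bar S(0)=S_0$ and $\bar B(0)=B_0$. Finally, $w_0:=v(0)\in H^s$ is the unique divergence-free field with
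$$\mathbb P\big(r(S_0,0)w_0\big)=\bar m(0)=\mathbb P\big(r(S_0,0)v_0\big).$$
This is (4), because an $L^2$ field is curl-free exactly when $\mathbb P$ annihilates it. ∎

## 8. No decay hypothesis is needed in three dimensions

**Theorem 7.** If $d=3$, Theorem 1(b) holds without (3).

*Proof.* Condition (3) was used only to exclude nonzero solutions $\phi\in H^2$ of (14), with $a=a(\bar S(t),0)$ and $r=r(\bar S(t),0)$.

Koch and Tataru [9] proved that $-\Delta-V$ has no positive eigenvalue on $L^2(\mathbb R^d)$ when $V\in L^{(d+1)/2}(\mathbb R^d)$ and $d\ge2$. Put $\kappa^2=\xi^2a(\underline S,0)r(\underline S,0)>0$ and $f=r^{-1/2}\phi$. Then (14) becomes
$$
-\Delta f-Vf=\kappa^2f,\qquad V=\xi^2ar-\kappa^2-r^{1/2}\Delta(r^{-1/2}).
$$
Since $\bar S(t)-\underline S\in H^s$, we have $V\in H^{s-2}\subset L^2$. For $d=3$ this is the required space, so $\phi=0$. ∎

## References

1. S. Jiang, Q. Ju, F. Li, *Incompressible limit of the compressible non-isentropic magnetohydrodynamic equations with zero magnetic diffusivity*, arXiv:1111.2926 (2011).
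2. S. Jiang, Q. Ju, F. Li, *Incompressible limit of the nonisentropic ideal magnetohydrodynamic equations*, SIAM J. Math. Anal. 48 (2016); arXiv:1301.5126.
3. G. Métivier, S. Schochet, *The incompressible limit of the non-isentropic Euler equations*, Arch. Ration. Mech. Anal. 158 (2001), 61–90.
4. T. Alazard, *Low Mach number limit of the full Navier–Stokes equations*, Arch. Ration. Mech. Anal. 180 (2006), 1–73.
5. J. Wang, J. Zhang, *Low Mach number limit of non-isentropic inviscid elastodynamics with general initial data*, arXiv:2412.09941.
6. E. Feireisl, I. Gallagher, A. Novotný, *A singular limit for compressible rotating fluids*, SIAM J. Math. Anal. 44 (2012); arXiv:1009.1802.
7. T. Kato, *Growth properties of solutions of the reduced wave equation with a variable coefficient*, Comm. Pure Appl. Math. 12 (1959), 403–425.
8. K. Datchev, *Quantitative limiting absorption principle in the semiclassical limit*, Geom. Funct. Anal. 24 (2014); arXiv:1309.1112.
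9. H. Koch, D. Tataru, *Carleman estimates and absence of embedded eigenvalues*, Comm. Math. Phys. 267 (2006); arXiv:math-ph/0508052.
10. D. Hoff, *Global solutions of the Navier–Stokes equations for multidimensional compressible flow with discontinuous initial data*, J. Differential Equations 120 (1995), 215–254.
11. H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.
12. A. I. Vol'pert, S. I. Khudyaev, *On the Cauchy problem for composite systems of nonlinear differential equations*, Math. USSR-Sb. 16 (1972), 517–544.
13. S. Kawashima, *Systems of a hyperbolic–parabolic composite type, with applications to the equations of magnetohydrodynamics*, doctoral thesis, Kyoto University, 1983.
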